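\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{maintheoremA}{Theorem A}
\newtheorem*{maintheoremB}{Theorem B}
\newtheorem*{maintheoremC}{Theorem C}
\newtheorem*{maintheoremD}{Theorem D}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
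\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\E}{E}
\newcommand{\kk}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\ff}{\mathsf f}
\newcommand{\be}{\mathbf e}
\newcommand{\dv}{\underline{\dim}}
\newcommand{\dtc}{{\check\delta}}
\newcommand{\betac}{\check\beta}
\newcommand{\symE}{\mathsf e_{\mathrm{sym}}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\comp}[2]{(#1\parallel #2)}

\begin{document}
\title[Hessian vectors for all presentation classes]{Hessian Vectors and Compatibility Degree for All Presentation Classes}
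\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a very general Jacobi-finite potential, Fei attaches a Hessian vector and a compatibility degree to each extended-reachable indecomposable weight. We construct both for every indecomposable weight, real or imaginary, and prove their mutation, Auslander--Reiten and sign rules. The negative part of the degree computes the canonical multiplicity of every real class, and no formula of this shape exists for an imaginary class. Two facts underlie the construction: a generic potential remains generic at every cluster-tilting object, and a generic morphism between generic objects has a generic cone. A five-vertex example shows that the defect bound and the multiplicity formula can fail for a Jacobi-finite nondegenerate potential.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Hessian defects outside the mutation class}
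Let $J=J(Q,W)$ be the Jacobian algebra of a Jacobi-finite nondegenerate quiver with potential. The second derivatives of $W$ at a vertex $i$ give a presentation $p_i:P^i_\inn\to P^i_\out$ of $\rad P_i$. Fei \cite{FeiH} introduces the local Hessian defect
\[ h_i(N)=\max_{p:P^i_\inn\to P^i_\out}\rank p_N^*-\rank(p_i)_N^*, \]
which accounts for the gap between the dimension vector and the denominator vector of a cluster variable. For very general $W$ and general $N$, he bounds $h_i(N)$ in terms of the action of $\rad(e_iJe_i)$ on $N(i)$. He deduces a Hessian vector, a compatibility degree and a multiplicity formula for each indecomposable weight that is \emph{extended-reachable}, meaning that mutations and Auslander--Reiten translations carry it to some $-\be_i$.

Imaginary weights are never extended-reachable, and their treatment is \cite[Problem 8.1]{FeiH}. Real weights need not be extended-reachable either; see Remark~\ref{rem:hidden}. We remove the reachability hypothesis, and we show that the hypothesis on the potential cannot be weakened to nondegeneracy.

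Call $W$ \emph{generic} if it is right-equivalent to a potential whose coefficients, one for each cycle up to rotation, are algebraically independent over $\Q$. This is a very general condition. Let $\C$ be the cluster category of $(Q,W)$.

\begin{maintheoremA}[Theorems~\ref{thm:chambers} and~\ref{thm:degree}]
Let $W$ be generic and Jacobi-finite. The endomorphism algebra of every basic cluster-tilting object of $\C$, reachable or not, is the Jacobian algebra of a generic potential on a quiver without loops or $2$-cycles.

Let $X$ be an indecomposable rigid object of weight $\eta$, put $\mathfrak r=\rad\End X$, and let $N$ be a generic object of weight $\delta$. The local defect $h(\eta,\delta)$ of $N$, taken at the summand $X[-1]$ of a cluster-tilting completion, is independent of the completion, and
\[ \max_{c\in\mathfrak r}\rank\bigl(c|_{\Ext^1(X,N)}\bigr)\leq h(\eta,\delta)\leq\dim\bigl(\Ext^1(X,N)\,\mathfrak r\bigr). \]
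\end{maintheoremA}

It is known that such an endomorphism algebra is Jacobian, possibly with loops and $2$-cycles; see \cite{KS,FeiOP}. The point here is that genericity is inherited.

\subsection{Hessian vectors}
Write $\rank(\eta,\eta)$ for the rank vector of a general map between two independently chosen general representations of weight $\eta$, as in \cite{FeiRank}.

\begin{maintheoremB}[Theorem~\ref{thm:vector} and Corollary~\ref{cor:support}]
Let $W$ be generic and Jacobi-finite. Every indecomposable weight $\eta$ has a Hessian vector $\gamma(\eta)$, which agrees with that of \cite{FeiH} when $\eta$ is extended-reachable. Mutation at $k$ changes only the $k$-th coordinate, and
\[ \gamma(k)+\gamma'(k)=\max\Bigl\{\sum_j[b_{kj}]_+\gamma(j),\sum_j[-b_{kj}]_+\gamma(j)\Bigr\},\qquad
\gamma(\tau\eta)=\dv(\gamma(\eta)B)-\gamma(\eta). \]
Unless $\eta$ is some $-\be_i$, one has $0\leq\gamma(\eta)\leq\dv(\eta)$, and these two vectors have the same support. If $\eta$ is imaginary, then
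\[ \gamma(\eta)=\dv(\eta)-\rank(\eta,\eta), \]
and for such $\eta$ the assertions hold for every Jacobi-finite nondegenerate potential.
\end{maintheoremB}

\subsection{Compatibility and canonical decomposition}
Put $\I_B(\gamma,\delta)=\hom(\delta,\gamma B)-\pair\gamma\delta$, and define $\comp\eta\delta=\I_B(\gamma(\eta),\delta)$. Let $m_\eta(\delta)$ be the multiplicity of $\eta$ in the canonical decomposition of $\delta$.

\begin{maintheoremC}[Theorem~\ref{thm:degree}, Corollary~\ref{cor:valuation} and Proposition~\ref{prop:range}]
Let $W$ be generic and Jacobi-finite, let $\eta$ be indecomposable, and let $\delta$ be arbitrary. The degree $\comp\eta\delta$ is invariant under every change of cluster-tilting object, is additive on the canonical decomposition of $\delta$, and satisfies
\[ \comp\eta\delta\leq0\iff\symE(\eta,\delta)=0. \]
If $\eta$ is real, then
\[ \comp\eta\delta=\symE(\eta,\delta)-m_\eta(\delta)-h(\eta,\delta),\qquad m_\eta(\delta)=[-\comp\eta\delta]_+. \]
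If $\eta$ is imaginary, then $0\leq\comp\eta\delta\leq\symE(\eta,\delta)$, and there is no vector $\gamma$ with $m_\eta=[-\I_B(\gamma,\cdot)]_+$. If $\delta$ is the weight of a cluster variable $z$, then $\comp\eta\delta$ is the degree of the Laurent polynomial $z$ when $x_j$ is given degree $\gamma(\eta)(j)$.
\end{maintheoremC}

Theorems B and C answer \cite[Problem 8.1]{FeiH}, and they identify the real classes as the exact range of the multiplicity formula. One clause of \cite[Theorem B]{FeiH} is only partly extended. We prove that a real class shares its Hessian vector with no other class, but we do not separate two imaginary classes.

The imaginary case depends on Theorem~\ref{thm:cone} on generic cones. This is an analogue of a theorem of Aizenbud--Lapid for preprojective algebras \cite{AL}. For quivers with potentials it was known when one of the two weights is extended-reachable, and more generally under an extremal-rank hypothesis \cite{FeiRank}.

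\subsection{The hypothesis on the potential}
\begin{maintheoremD}[Theorem~\ref{thm:example}]
There is a Jacobi-finite nondegenerate quiver with potential on five vertices and an indecomposable $\tau$-rigid module $N$ with
\[ N(5)=0,\qquad h_5(N)=1. \]
Thus the upper bound and the vanishing criterion of \cite[Theorem A]{FeiH}, and the multiplicity formula of \cite[Theorem C]{FeiH}, fail for this potential.
\end{maintheoremD}

The example uses the nonreachable chambers produced by a Markov subquiver; compare \cite{Pla13,Zhou}. Detecting $2$-cycles in Hochschild homology goes back to \cite{DWZ1,TV}, and restricting chambers to a subquiver is an idea of \cite{Muller}.

\subsection{Conventions and notation}
We keep the notation of \cite{FeiH}. Modules are right modules over $\kk$, paths are read from left to right, and $B=(b_{ij})$ is the exchange matrix, with rows $b_i$. An argument of the form $\gamma B$ in $\hom$ or $\dv$ is a coweight. The numbers $\hom(\cdot,\cdot)$ and $\symE(\cdot,\cdot)$ are evaluated on general pairs. An indecomposable weight is \emph{real} if its general presentation is rigid, and \emph{imaginary} otherwise. Cluster-tilting objects are basic. We write $\mu_k^x$ for the mutation rule of Theorem B.

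Section~\ref{sec:prelim} collects the results that we quote. Sections~\ref{sec:objects} and~\ref{sec:potentials} treat generic objects and generic potentials. Hessian vectors are constructed in Section~\ref{sec:vectors}, and the degree is studied in Section~\ref{sec:degree}. Section~\ref{sec:example} contains the example, and Section~\ref{sec:further} two open questions.

\section{Preliminaries}\label{sec:prelim}
\subsection{Local defects}
Let $N$ be the ordinary part of a general decorated representation of weight $\delta$ and coweight $\dtc$. For every Jacobi-finite nondegenerate potential, \cite[Lemma 4.5]{FeiH} gives
\begin{equation}\label{eq:q}
\I_B(-\be_i,\delta)=\hom(b_i,N)+\dtc(i)=\dim N(i)-m_{-\be_i}(\delta)-h_i(N).
\end{equation}
Moreover $m_{-\be_i}(\delta)>0$ forces $N(i)=0$.

\begin{theorem}[{\cite[Theorem A]{FeiH}}]\label{thm:Fei}
Let $W$ be a generic Jacobi-finite potential on a quiver without loops or $2$-cycles. Then $W$ is nondegenerate, and with $\mathfrak r_i=\rad(e_iJe_i)$,
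\[ \max_{c\in\mathfrak r_i}\rank\bigl(c|_{N(i)}\bigr)\leq h_i(N)\leq\dim\bigl(N(i)\mathfrak r_i\bigr). \]
\end{theorem}

The cited statement concerns potentials outside countably many hypersurfaces. It applies to every generic $W$, because its conclusions are invariant under $\Aut(\kk)$, and some conjugate of $W$ is generic over the field of definition of those hypersurfaces.

\subsection{The cluster category}
Let $\Pi$ be the completed Ginzburg dg algebra, and let $\C=\per\Pi/\mathcal D_{fd}\Pi$. We use the following facts from \cite{Amiot,KY,Palu,Pla11,AIR,BY}.

The category $\C$ is Hom-finite. There are linear forms $\tr_Y$ on $\Hom(Y,Y[2])$ such that
\begin{equation}\label{eq:Serre} \tr_Y(gf)=\tr_Z(f[2]g) \end{equation}
is a perfect pairing between maps $f:Y\to Z$ and $g:Z\to Y[2]$. Call an object of $\per\Pi$ \emph{two-term} if it is the cone of a map in $\add\Pi$. The two-term objects form a full subcategory which maps equivalently onto $\C$. Under this equivalence, two-term silting objects correspond to cluster-tilting objects. Every rigid object of $\C$ lies in $\add T$ for some cluster-tilting object $T$.

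Fix such a $T=\bigoplus T_j$ and put $F=\Hom(T,-)$. Every object has a presentation
\begin{equation}\label{eq:pres} T_-\xrightarrow{d}T_+\xrightarrow{\iota}Y\xrightarrow{\pi}T_-[1],\qquad T_\pm\in\add T. \end{equation}
Its weight is $\delta_Y=[T_+]-[T_-]$, its coweight is $\dtc_Y=-\delta_{Y[-1]}$, and $FY=\coker Fd$. The functor $F$ induces an equivalence from $\C/[T[1]]$ to the category of finite-dimensional $\End T$-modules. The object $T_j[1]$ is the negative simple, the shift is $\tau$, and
\[ \dim\Ext^1(Y,Y')=\dim\E(d,d')+\dim\E(d',d). \]
Starting from $T=\Pi$, mutation of $T$ realizes mutation of the quiver with potential and of its decorated representations.

Suppose that the quiver of $T$ has no loops. The exchange triangles at $k$ are
\begin{equation}\label{eq:exchange}
T_k^*\to T_\out\xrightarrow{\beta}T_k\to T_k^*[1],\qquad T_k\to T_\inn\xrightarrow{\alpha}T_k^*\to T_k[1].
\end{equation}
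Let $T^+\to T^-\to Y[-1]$ be a minimal presentation, and let $\betac_\pm(k)$ be the multiplicity of $T_k$ in $T^\pm$. Then
\begin{equation}\label{eq:Betti}
\betac_+(k)=\dim\ker\Hom(\beta,Y),\qquad\betac_-(k)=\dim\ker\Hom(\alpha,Y).
\end{equation}
Indeed, the first kernel is the socle of $FY$ at $k$. The second is the cokernel of $\Hom(T_\inn,Y[-1])\to\Hom(T_k,Y[-1])$, which is the top of $F(Y[-1])$ at $k$.

\subsection{Traces}
Write $HH_0(J)=J/[J,J]=\kk^{Q_0}\oplus\Def(Q,W)$, where $\Def(Q,W)$ is spanned by the cycles of positive length. The two-term lift of a cluster-tilting object $T'$ generates $\per\Pi$ and has no positive self-extensions. Morita invariance of Hochschild homology \cite{Keller} therefore gives an isomorphism
\begin{equation}\label{eq:str} \str:HH_0(\End T')\xrightarrow{\ \sim\ }HH_0(J). \end{equation}
It sends an endomorphism with components $f_\pm$ on the two projective terms to the difference of the matrix traces of $f_+$ and $f_-$. Nilpotent endomorphisms are sent into $\Def(Q,W)$, since they have zero supertrace on $\Hom(d,S_j)$ for each simple module $S_j$.

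\section{Generic objects}\label{sec:objects}
In this section $W$ is any Jacobi-finite potential.

\subsection{Atiyah classes}
An object of $\per\Pi$ is a finite sum of shifts of the modules $e_j\Pi$, with differential twisted by a matrix $\mu$ over $\Pi$. Objects, morphisms and triangles of $\C$ are thus defined over countable subfields of $\kk$. There are countably many indecomposable rigid objects. Fix two-term models for them and bases of morphisms between these models.

Call a countable algebraically closed field $K\subset\kk$ \emph{admissible} if it contains the coefficients of $W$, of these models and bases, and of the composition maps. A point of a space with a $K$-basis is \emph{generic over $K$} if its coordinates are algebraically independent over $K$. The group $\Aut(\kk/K)$ acts on $\C$ by semilinear autoequivalences, and it permutes the generic points of a given space transitively.

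A derivation $\partial$ of $\kk$ over $K$ acts on the coefficients of $\Pi$ and commutes with its differential. Differentiating the Maurer--Cartan equation shows that $\partial\mu$ is closed. It defines a class $\at_\partial(Y)\in\Ext^1(Y,Y)$. Differentiating the equation for a closed morphism shows that $\at_\partial$ is natural in $Y$, so it descends to $\C$. Put
\[ L_K(Y)=\{\at_\partial(Y):\partial\in\operatorname{Der}_K(\kk)\},\qquad\Omega(\xi,\xi')=\tr_Y(\xi[1]\xi'). \]
Then $L_K(Y)$ is a subspace of $\Ext^1(Y,Y)$, and $\Omega$ is a nondegenerate form on $\Ext^1(Y,Y)$.

\begin{lemma}\label{lem:generic}
The space $L_K(Y)$ is isotropic. For any cluster-tilting object $T$ and any presentation \eqref{eq:pres}, the following are equivalent:
\begin{enumerate}
\item $\dim L_K(Y)=\frac12\dim\Ext^1(Y,Y)$;
\item the orbit of $d$ under $G=\Aut T_-\times\Aut T_+$ contains a point generic over $K$.
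\end{enumerate}
\end{lemma}
\begin{proof}
Consider the map $e\mapsto(\iota e)[1]\pi$ from $\Hom(T_-,T_+)$ to $\Ext^1(Y,Y)$. Its kernel is $\End(T_+)d+d\End(T_-)$, the tangent space of the orbit. Its image is therefore isomorphic to $\E(d,d)$ and has half the dimension of $\Ext^1(Y,Y)$. The image is isotropic because $\pi\iota=0$.

Computing $Y$ as a mapping cone shows that $\at_\partial(Y)$ is the image of $\pm\partial d$. The vectors $\partial d$ fill the tangent space at $d$ of the $K$-Zariski closure $Z$ of $d$. Hence (1) says that the action map $G\times Z\to\Hom(T_-,T_+)$ has surjective differential at $(1,d)$. In that case the map is dominant, so $g\cdot d$ is generic over $K$ when $g$ is generic over $K(d)$. Conversely, if $d$ is generic over $K$, then $Z$ is the whole space.
\end{proof}

Call $Y$ \emph{generic over $K$} if these conditions hold. By (1), the notion does not depend on $T$ and is preserved by the shift. By (2), a minimal presentation of a generic object has no summand common to its two terms, and it is a general presentation of its weight.

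Generic objects of a given weight are conjugate. We therefore obtain a bijection between the weights for any two cluster-tilting objects. It preserves canonical decompositions, since the summands of a general presentation are general \cite{DF}. For a single mutation this recovers \cite{Pla13}.

A pair $(U,V)$ is \emph{generic over $K$} if it has presentations whose coordinates are jointly algebraically independent over $K$. This notion is also independent of $T$. To see it, choose $U$ first, and then choose $V$ generic over a field containing presentations of $U$ for every $T$. All generic pairs of the same weights are conjugate to this one.

\subsection{Generic cones}
\begin{theorem}\label{thm:cone}
Let $(U,V)$ be generic over $K$. Let $K_1\supseteq K$ be an admissible field of definition for their generic presentations and for a basis of $\Hom(U,V)$. If $\phi:U\to V$ is generic over $K_1$, then $\cone\phi$ is generic over $K$.
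\end{theorem}
\begin{proof}
Put $M=U[1]$ and $L=L_K$, and write $V\xrightarrow{g}Y\xrightarrow{h}M$ for the cone triangle. The twisting matrix of $Y$ is $\left(\begin{smallmatrix}\mu_V&\phi\\0&\mu_M\end{smallmatrix}\right)$. Differentiate it by derivations which vanish on $K_1$, on the presentation of $U$, and on the presentation of $V$, respectively. This shows that $L(Y)$ contains
\begin{enumerate}
\item[(i)] $g[1]\psi h$ for every $\psi:M\to V[1]$;
\item[(ii)] for every $\zeta\in L(V)$, an element $g[1]u$ with $u:Y\to V[1]$ and $ug=\zeta$;
\item[(iii)] for every $\zeta\in L(M)$, an element $vh$ with $v:M\to Y[1]$ and $h[1]v=\zeta$.
\end{enumerate}
Suppose that $\Omega(\xi,L(Y))=0$. It suffices to prove $\xi\in L(Y)$. As $L(Y)$ is isotropic, we may subtract elements of $L(Y)$ from $\xi$ along the way.

Pairing with (i) and using \eqref{eq:Serre} gives $h[1]\xi g=0$. Hence $\xi g=g[1]\xi_V$ for some $\xi_V\in\Ext^1(V,V)$. For each element in (ii),
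\[ 0=\tr_Y(g[2]\xi_V[1]u)=\tr_V(\xi_V[1]ug)=\Omega(\xi_V,\zeta). \]
The space $L(V)$ is isotropic of half dimension, so $\xi_V\in L(V)$. After subtracting the corresponding element (ii), we have $\xi g=0$. Thus $\xi=wh$ for some $w:M\to Y[1]$. For each element in (iii),
\[ 0=\tr_Y(w[1]h[1]vh)=\Omega(h[1]w,\zeta). \]
Hence $h[1]w\in L(M)$. After subtracting the corresponding element (iii), we have $h[1]w=0$. Then $w$ factors through $g[1]$, and $\xi$ is of type (i).
\end{proof}

\begin{remark}
The operators $r_\epsilon$ and $l_\epsilon$ of \cite{FeiRank} compute the weights of shifts of such cones. Theorem~\ref{thm:cone} shows that they commute with mutation for all pairs of weights. This is the hypothesis of the mutation formula for general ranks in that paper.
\end{remark}

\section{Generic potentials}\label{sec:potentials}
We use two further results. The first is \cite[Section 8.1, Theorem 9]{KS}. Consider $3$-Calabi--Yau $A_\infty$-categories with a generating collection $E_1,\ldots,E_n$ such that $\Hom(E_a,E_b)=\kk\delta_{ab}$ and all negative extensions vanish. Their classes under equivalences preserving the Calabi--Yau structure and the collection are in bijection with right-equivalence classes of quivers with potentials of order at least three. Loops and $2$-cycles are allowed. The category $\mathcal D(W)$ attached to $(Q,W)$ enhances $\mathcal D_{fd}\Pi$, and its collection consists of the simple $J$-modules.

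The second is finite determinacy \cite[Theorem 3.16]{HZ}. If the Jacobian ideal of $W$ contains all paths of length $m-1$, then every potential agreeing with $W$ through length $m$ is right-equivalent to $W$.

\begin{theorem}\label{thm:chambers}
Let $W$ be generic and Jacobi-finite, and let $T'$ be a cluster-tilting object of $\C$. Then $\End T'\simeq J(Q',W')$, where $Q'$ has no loops or $2$-cycles and $W'$ is generic.
\end{theorem}
\begin{proof}
The two-term lift of $T'$ determines a heart $\mathcal H'$ in $\mathcal D_{fd}\Pi$, equivalent to the category of finite-dimensional $\End T'$-modules \cite{BY}. Its simple objects form a collection as above. They give a quiver with potential $(Q',W')$ whose Jacobian algebra is $\End T'$. By \eqref{eq:str},
\[ r:=\dim\Def(Q,W)=\dim\Def(Q',W'). \]
We compare this number with the number of moduli of the two potentials.

\emph{Step 1. If $\sigma\in\Aut(\kk)$ and $\sigma W'$ is right-equivalent to $W'$, then $\sigma W$ is right-equivalent to $W$.}
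By hypothesis there is an equivalence $\mathcal D(\sigma W)\to\mathcal D(W)$ that preserves the Calabi--Yau structure and matches the simple objects of $\sigma\mathcal H'$ with those of $\mathcal H'$. The standard heart $\mathcal H$ is the tilt of $\mathcal H'$ at a torsion pair. The total dimension form on the Grothendieck group is negative on its nonzero torsion objects and positive on its nonzero torsion-free objects.

The image of $\sigma\mathcal H$ is the tilt at a torsion pair with the same property for the same form. A torsion object for one pair then has no nonzero torsion-free quotient for the other, so the two pairs coincide. Thus the equivalence also matches the standard simple objects, and the claim follows.

\emph{Step 2. Orbit dimensions.}
Choose $m$ so that finite determinacy applies to $W$ and $W'$. Let $V$ and $V'$ be spanned by the cycles of lengths $3,\ldots,m$ in $Q$ and $Q'$, up to rotation. Let $O\subseteq V$ and $O'\subseteq V'$ be the orbits of the truncated potentials under right-equivalence. They are irreducible.

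Modulo rotation, the Jacobian ideal of $W'$ is spanned by the elements $u\,\partial_aW'$ with $u$ a path parallel to $a$. Those with $u$ of positive length span the tangent space of $O'$, and there is one more for each loop. If $Q'$ has $p$ cycles of length two up to rotation, it follows that
\begin{equation}\label{eq:codim} \codim O'\leq r-p. \end{equation}
The same calculation gives $\codim O=r$.

\emph{Step 3. Every $y\in O'$ satisfies $\trdeg\Q(y)\geq r$.}
Let $K$ be the algebraic closure of $\Q(y)$. By finite determinacy and Step 1, the orbit $O$ is stable under $\Aut(\kk/K)$, so its closure is defined over $K$. Since $O$ contains a point with algebraically independent coordinates, $\dim V\leq\trdeg K+\dim O$.

\emph{Step 4.}
Choose $\dim O'$ coordinates on $V'$ which are algebraically independent on $O'$. Every rational value of these coordinates outside some hypersurface is attained at a point $y\in O'$. For such $y$, Step 3 and \eqref{eq:codim} give
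\[ r\leq\trdeg\Q(y)\leq\codim O'\leq r-p. \]
So $p=0$. This excludes $2$-cycles, and it excludes loops because the square of a loop has length two. It also shows that the remaining coordinates of $y$ are algebraically independent.

Suppose that a nonzero polynomial over $\Q$ vanishes on $O'$. The rational values can be chosen so that it specializes to a nonzero polynomial in the remaining coordinates, which is a contradiction. Hence $O'$ lies in none of the countably many hypersurfaces defined over $\Q$, and it contains a point outside all of them. Complete this point by independent coefficients on the longer cycles. By finite determinacy, the resulting potential is right-equivalent to $W'$.
\end{proof}

\section{Hessian vectors}\label{sec:vectors}
\subsection{A rank identity}
For a triangle $\Delta:Z_1\xrightarrow{a}Z_2\xrightarrow{b}Z_3\xrightarrow{\epsilon}Z_1[1]$ and a function $\ff$ on objects, put
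\[ \ff(\Delta)=\ff(Z_1)-\ff(Z_2)+\ff(Z_3),\qquad\rho_\Delta(Y)=\dim\ker\Hom(b,Y). \]
For a morphism $\phi$, put $c_\phi(Z)=\dim\coker\Hom(Z,\phi)$.

\begin{lemma}\label{lem:rank}
For every triangle $U\xrightarrow{\phi}V\xrightarrow{g}Y\to U[1]$,
\[ c_\phi(\Delta)=\rho_\Delta(Y)+\rho_\Delta(V[1])-\rho_\Delta(U[1]). \]
\end{lemma}
\begin{proof}
Put $G(Z)=\im\Hom(Z,\phi)$ and $H(Z)=\ker\Hom(b,Z)\simeq\coker\Hom(a[1],Z)$. We claim that the complexes
\[ G(Z_3)\to G(Z_2)\to G(Z_1),\qquad H(V)\to H(Y)\to H(U[1]) \]
have isomorphic cohomology. On the left, both kernels consist of the maps $v:Z_3\to V$ with $vb=0$ and $gv=0$. On the right, both cokernels are the quotient of $\Hom(Z_1,U)$ by the images of $\Hom(Z_2,U)$ and $\Hom(Z_1,Y[-1])$.

For the middle terms, consider the space of maps $v:Z_3\to V$ with $gvb=0$. It surjects onto the two spaces of cycles by $v\mapsto vb$ and $v\mapsto gv$. In each case, the preimage of the boundaries is $\phi\Hom(Z_3,U)+\Hom(Z_1[1],V)\epsilon$. This proves the claim, and hence
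\[ (\dim G)(\Delta)=\rho_\Delta(V)-\rho_\Delta(Y)+\rho_\Delta(U[1]). \]
Subtract this from the same identity for $\mathrm{id}_V$.
\end{proof}

\begin{definition}
An integer-valued function $\ff$ on objects, additive on direct sums, is \emph{tropical} if for every admissible $K$ there is an object $Y$, generic over $K$, such that $\ff(\Delta)=\rho_\Delta(Y)$ for all triangles $\Delta$ defined over $K$.
\end{definition}

\begin{proposition}\label{prop:tropical}
Let $\ff$ be tropical. Let $T$ be a cluster-tilting object without loops or $2$-cycles, with exchange matrix $B$, and put $\gamma=(\ff(T_j))_j$. Then:
\begin{enumerate}
\item the vector associated with $\mu_kT$ is $\mu_k^x\gamma$;
\item $\ff(N[-1])=\I_B(\gamma,\delta)$ for every generic object $N$ of weight $\delta$;
\item $\ff(T_j[-1])=\dv(\gamma B)(j)-\gamma(j)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $K$ so that all triangles used below are defined over it. By \eqref{eq:exchange} and \eqref{eq:Betti},
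\[ \gamma(k)+\ff(T_k^*)=\ff(T_\out)+\betac_+(k)=\ff(T_\inn)+\betac_-(k), \]
where the Betti numbers are those of $Y$. Hence
\[ \dtc_Y(k)=\ff(T_\inn)-\ff(T_\out)=(\gamma B)(k). \]
Since $Y[-1]$ is generic, one of $\betac_\pm(k)$ is zero. This proves (1).

The object $Y$ is generic of coweight $\gamma B$, and $(N,Y)$ is a generic pair. Apply $\ff$ to the triangle $N[-1]\to T_-\to T_+\to N$. We obtain
\[ \ff(N[-1])+\pair\gamma\delta=\dim\Hom(FN,FY)=\hom(\delta,\gamma B), \]
which is (2). For (3), use $T_j[-1]\to0\to T_j\to T_j$.
\end{proof}

\subsection{Imaginary classes}\label{ss:imaginary}
Let $\eta$ be imaginary. Given an object $Z$, choose an admissible field $K$ defining $Z$ and a pair $(M'',M')$ of weights $(\eta,\eta)$ which is generic over $K$. Define
\[ \ff_\eta(Z)=\min_{\phi:M''\to M'}c_\phi(Z). \]
Any two such pairs are conjugate over $K$, so the value does not depend on the choices.

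A morphism $\phi$ as in Theorem~\ref{thm:cone} attains the minimum for all $Z$ defined over $K$, provided that $K_1$ is large enough to define the linear maps involved. Its cone is generic over $K$. The objects $M'$ and $M''$ are conjugate over $K$, so $\rho_\Delta(M'[1])=\rho_\Delta(M''[1])$ for every $\Delta$ defined over $K$. By Lemma~\ref{lem:rank}, the function $\ff_\eta$ is tropical. No genericity of $W$ has been used.

\subsection{Real classes}\label{ss:real}
Now let $W$ be generic, let $\eta$ be real, and let $X$ be the rigid object of weight $\eta$. Choose a cluster-tilting object $T'$ with $T'_i=X[-1]$. By Theorem~\ref{thm:chambers}, Section~\ref{sec:prelim} applies to $\End T'$; primes will refer to this algebra. For any object $N$, define
\begin{equation}\label{eq:real} \ff_\eta(N[-1])=\hom(b_i',F'N)+\dtc'_N(i). \end{equation}

Let $\phi:T'_\inn\to T'_\out$ be generic over $K$, and let $\alpha,\beta$ be the maps \eqref{eq:exchange} for $T'$ at $i$. By \eqref{eq:Serre}, every morphism $\psi$ satisfies $c_{\psi[1]}(N[-1])=\dim\ker\Hom(\psi,N)$. Thus \eqref{eq:Betti} gives
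\[ \ff_\eta=c_{\phi[1]}+c_{\beta[1]}-c_{\alpha[1]} \]
on objects defined over $K$. Put $Y=\cone\phi[1]$, which is generic over $K$ by Lemma~\ref{lem:generic}. Writing $\rho=\rho_\Delta$, Lemma~\ref{lem:rank} gives
\begin{align*}
c_{\phi[1]}(\Delta)&=\rho(Y)+\rho(T'_\out[2])-\rho(T'_\inn[2]),\\
c_{\beta[1]}(\Delta)&=\rho(T_i'^*[2])+\rho(T'_i[2])-\rho(T'_\out[2]),\\
c_{\alpha[1]}(\Delta)&=\rho(T'_i[2])+\rho(T_i'^*[2])-\rho(T'_\inn[2]).
\end{align*}
Hence $\ff_\eta(\Delta)=\rho(Y)$, and $\ff_\eta$ is tropical.

\begin{lemma}\label{lem:independent}
The values of $\ff_\eta$ on generic objects do not depend on $T'$.
\end{lemma}
\begin{proof}
Let $T''$ be another completion, with $T''_j=X[-1]$. Each $T''_l[1]$ is rigid, hence generic, and $\Ext^1(X,T''_l[1])=0$. Theorem~\ref{thm:Fei} and \eqref{eq:q}, applied over $\End T'$, give $\ff_\eta(T''_l)=-\delta_{jl}$. Proposition~\ref{prop:tropical}(2) for $T''$ now gives $\ff_\eta(N[-1])=\I_{B''}(-\be_j,\delta'')$ for generic $N$. By \eqref{eq:q}, this is the value defined using $T''$.
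\end{proof}

\subsection{Mutation and translation}
\begin{definition}
The \emph{Hessian vector} of an indecomposable weight $\eta$, with respect to a cluster-tilting object $T$, is $\gamma(\eta)=(\ff_\eta(T_j))_j$.
\end{definition}

\begin{theorem}\label{thm:vector}
Assume that $W$ is generic, or that $\eta$ is imaginary. Then $\gamma(\eta)$ transforms by $\mu_k^x$ under mutation, and $\gamma(\tau\eta)=\dv(\gamma(\eta)B)-\gamma(\eta)$. For imaginary $\eta$ it equals $\dv(\eta)-\rank(\eta,\eta)$. For extended-reachable $\eta$ it equals the vector of \cite{FeiH}.
\end{theorem}
\begin{proof}
Both constructions commute with the shift, so $\ff_{\tau\eta}(T_j)=\ff_\eta(T_j[-1])$. The two rules are parts (1) and (3) of Proposition~\ref{prop:tropical}. The imaginary formula holds because $F$ is full.

For extended-reachable $\eta$, take $T'$ to be the object reached by an extended mutation sequence carrying $\eta$ to $-\be_i$. Then \eqref{eq:real} for $N=T_j[1]$ is the formula for the $j$-th coordinate in \cite[Theorem 5.6]{FeiH}.
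\end{proof}

\section{Compatibility degree and canonical decomposition}\label{sec:degree}
\subsection{The sign theorem}
By Proposition~\ref{prop:tropical}(2), for a generic object $N$ of weight $\delta$,
\begin{equation}\label{eq:degree} \comp\eta\delta=\ff_\eta(N[-1]). \end{equation}
The right side does not refer to a cluster-tilting object, and it is additive in $N$. This proves the invariance and additivity statements of Theorem C.

\begin{theorem}\label{thm:degree}
\begin{enumerate}
\item Let $W$ be generic and $\eta$ real. The defect $h(\eta,\delta)=h_i(F'N)$ is independent of $T'$ and satisfies the bounds of Theorem A. Moreover,
\[ \comp\eta\delta=\symE(\eta,\delta)-m_\eta(\delta)-h(\eta,\delta),\qquad m_\eta(\delta)=[-\comp\eta\delta]_+. \]
\item Let $\eta$ be imaginary. Then $0\leq\comp\eta\delta\leq\symE(\eta,\delta)$.
\end{enumerate}
In both cases, $\comp\eta\delta\leq0$ if and only if $\symE(\eta,\delta)=0$.
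\end{theorem}
\begin{proof}
(1) We have $F'N(i)=\Ext^1(X,N)$ as a module over $\End X$, and $m_\eta(\delta)$ is the multiplicity of $T'_i[1]$ in $N$. The first identity is therefore \eqref{eq:q} over $\End T'$. Its other terms are independent of $T'$, so the defect is too. Theorems~\ref{thm:chambers} and~\ref{thm:Fei} give the bounds.

If $\Ext^1(X,N)=0$, the defect vanishes and the degree is $-m_\eta(\delta)$. Otherwise $m_\eta(\delta)=0$, and Nakayama's lemma gives $h(\eta,\delta)<\dim\Ext^1(X,N)$, so the degree is positive.

(2) Put $Z=N[-1]$. The degree is the dimension of a quotient of $\Hom(Z,M')$, and this space has dimension $\symE(\eta,\delta)$. It remains to show that $\ff_\eta(Z)=0$ forces $\Hom(Z,M')=0$.

Choose objects $M_0,M_1,\ldots$ of weight $\eta$ with jointly generic presentations over a field defining $Z$, and general maps $\phi_s:M_s\to M_{s-1}$. The modules $FM_s$ are indecomposable of the same length. They are pairwise nonisomorphic, since an imaginary presentation space has no dense orbit. By the Harada--Sai lemma \cite[Section VI.1]{ARS}, every sufficiently long composite of consecutive maps $\phi_s$ is killed by $F$, and so factors through $\add T[1]$.

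A map in $\add T[1]$ which factors through some $M_s$ is radical. As $\rad J$ is nilpotent, a still longer composite $\phi_1\cdots\phi_t$ is zero in $\C$. If $\ff_\eta(Z)=0$, every $\Hom(Z,\phi_s)$ is surjective. Hence $\Hom(Z,M_0)=0$.
\end{proof}

\begin{corollary}\label{cor:support}
If $\eta$ is not one of the $-\be_i$, then $0\leq\gamma(\eta)\leq\dv(\eta)$, with equal supports. If $\eta$ is real and $\gamma(\eta')=\gamma(\eta)$, then $\eta'=\eta$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:degree} to $\delta=-\be_j$, for which the degree is $\gamma(\eta)(j)$ and $\symE(\eta,\delta)=\dv(\eta)(j)$. For the second assertion, $\comp{\eta'}\eta=\comp\eta\eta=-1$. Thus $\eta'$ is real and occurs in $\eta$.
\end{proof}

\begin{corollary}\label{cor:valuation}
Let $z$ be a cluster variable of weight $\delta$. Then $\comp\eta\delta$ is the maximum of $\pair{\gamma(\eta)}a$ over the monomials $x^a$ in the Laurent expansion of $z$.
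\end{corollary}
\begin{proof}
Give $x_j$ degree $\gamma(\eta)(j)$, and extend the top degree to rational functions. Exchange relations are subtraction-free, so no top terms cancel. The degrees of the variables in each cluster therefore evolve by $\mu_k^x$. By Proposition~\ref{prop:tropical}(1) and \eqref{eq:degree}, so do their compatibility degrees with $\eta$, and the initial values agree.
\end{proof}

For $\eta=-\be_i$, this maximum is the exponent of $x_i$ in the denominator of $z$.

\subsection{The range of the multiplicity formula}
\begin{proposition}\label{prop:range}
If $\eta$ is imaginary, there is no $\gamma\in\Z^{Q_0}$ such that $m_\eta(\delta)=[-\I_B(\gamma,\delta)]_+$ for all $\delta$.
\end{proposition}
\begin{proof}
Suppose that $\gamma$ exists, so that $\I_B(\gamma,\eta)=-1$. Let $M$ be a generic module of weight $\eta$. Since $M$ is not $\tau$-rigid, there is a nonzero map $M\to\tau M$. Let $L$ be its image.

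By semicontinuity, $\I_B(\gamma,\cdot)$ is subadditive. For any $\delta$ and large $t$, it follows that $m_\eta(t\eta+\delta)\geq2$. By \cite[Theorem 4.4]{DF}, every canonical summand $\epsilon$ of $t\eta+\delta$, including $\eta$, then satisfies $\symE(\eta,\epsilon)=0$.

For a general presentation $d$ of weight $\epsilon$, this says $\E(d,M)=0$ and $\Hom(d,\tau M)=0$. Hence $\E(d,L)=0=\Hom(d,L)$, so $\pair\epsilon{\dv L}=0$. We conclude that $\pair\delta{\dv L}=0$ for every $\delta$, which contradicts $L\ne0$.
\end{proof}

\section{A nondegenerate counterexample}\label{sec:example}
\subsection{The potential}
The Markov quiver has arrows $a_1,a_2:1\to2$, $b_1,b_2:2\to3$ and $c_1,c_2:3\to1$. Put
\[ \omega=a_1b_2c_1a_2b_1c_2,\qquad W_0=a_1b_1c_1+a_2b_2c_2-\omega. \]
This potential is nondegenerate, and its Jacobian algebra $J_0$ has the following properties \cite{Lad,Pla13}. Each $e_iJ_0e_j$ has dimension four. The space $e_1J_0e_1$ has basis
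\[ \alpha_1=e_1,\qquad\alpha_2=a_1b_2c_1,\qquad\alpha_3=a_2b_1c_2,\qquad\alpha_4=\omega. \]
There is a symmetrizing form $\varepsilon$ on $J_0$ with $\varepsilon(\alpha_s)=\delta_{s4}$. The deformation space of $W_0$ is spanned by $[W_0]=[\omega]$.

Form $Q$ by adding vertices $4,5$ and arrows $u:4\to1$, $v:1\to5$ and $r_1,\ldots,r_4:5\to4$. Put $y=u\omega v$ and
\[ W=W_0+\sum_{s=1}^3r_su\alpha_sv+(r_4y)^2. \]

\begin{theorem}\label{thm:example}
The potential $W$ is Jacobi-finite and nondegenerate. The module $N=P_4/P_4e_5J$ is indecomposable and $\tau$-rigid, with $N(5)=0$ and $h_5(N)=1$. Its weight $\delta$ satisfies $\I_B(-\be_5,\delta)=-1$ and $m_{-\be_5}(\delta)=0$.
\end{theorem}

We show that a $2$-cycle in the mutation class would force the grading
\[ \nu=(4,4,4,1,1),\qquad\nu B=0, \]
to acquire a zero entry, and that this never happens.

\begin{lemma}\label{lem:algebra}
The algebra $J$ is finite-dimensional, and $\Def(Q,W)$ is spanned by $[W]$ and $\xi=[r_4y]$. There is a central element $z\in J$ with $[ze_j]=\nu(j)\xi$ for all $j$.
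\end{lemma}
\begin{proof}
Let $I_m\subseteq J$ be the closed span of the paths containing at least $m$ of the arrows $r_s$. The relations of $J_0$ hold modulo $I_1$, and $u\alpha_sv=0$ for $s\leq3$. Thus $J/I_1$ is finite-dimensional, and
\begin{equation}\label{eq:upv} upv\equiv\varepsilon(p)y\pmod{I_1} \end{equation}
for every Markov path $p$ from $1$ to $1$.

Let $(\alpha_t^\vee)$ be the basis of $e_1J_0e_1$ dual to $(\alpha_t)$. Multiply $\partial_uW$ on the left by $u\alpha_t^\vee$, and $\partial_vW$ on the right by $\alpha_t^\vee v$. Together with $\partial_{r_4}W$, this gives
\begin{equation}\label{eq:relations} yr_t,\ r_ty\in I_2\quad(t\leq3),\qquad yr_4y=0. \end{equation}
Two successive arrows $r_s$ in a path are separated by a path $upv$. By \eqref{eq:upv} and \eqref{eq:relations}, we get $I_3\subseteq I_4$. Iterating gives $I_3=0$, so $J$ is finite-dimensional.

The same relations show that $I_2$ is spanned by elements $p\,r_4yr_4\,p'$, where $p$ and $p'$ contain no $r_s$. These elements have zero class in $HH_0(J)$. The image of $I_1$ in $HH_0(J)$ is therefore $\kk\xi$. Modulo this image, $\Def(Q,W)$ is spanned by $[W_0]\equiv[W]$.

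Let $p$ run over a basis of $J_0e_1$ consisting of paths. Let $p^\vee$ run over the dual basis of $e_1J_0$, lifted to the path algebra. Define
\[ z=yr_4+r_4y+\sum_ppv\,r_4\,up^\vee. \]
For $x\in J_0$ we have $\sum xp\otimes p^\vee=\sum p\otimes p^\vee x$. So $z$ commutes with the Markov arrows modulo $I_2$. It commutes with $u$ and $v$ modulo $I_2$ by \eqref{eq:upv} and the identities $\sum\varepsilon(p)p^\vee=e_1=\sum\varepsilon(p^\vee)p$.

The involution $r_4\mapsto-r_4$ of $J$ fixes $I_2$ pointwise and negates each of these commutators, so they vanish. Finally, $zr_s=r_4yr_s$ and $r_sz=r_syr_4$. These agree for $s=4$ and lie in $I_3=0$ otherwise. Thus $z$ is central.

The classes $[ze_4]$ and $[ze_5]$ equal $\xi$. For $j\leq3$, \eqref{eq:upv} gives $[ze_j]=\dim(e_jJ_0e_1)\,\xi=4\xi$.
\end{proof}

\subsection{The grading}
Let $T'$ be a cluster-tilting object with a $2$-acyclic quiver and exchange matrix $B'$. Write $\theta_j$ for the weights of its summands with respect to some fixed cluster-tilting object. Mutation of $T'$ at $k$ replaces $\theta_k$ by $-\theta_k+\sum_j[\pm b'_{kj}]_+\theta_j$, for one choice of sign. Suppose that the values of a linear form on the $\theta_j$ give a vector in the kernel of $B'$. Then both signs give the same new value, so this vector transforms by $\mu_k^x$ and stays in the kernel.

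\begin{lemma}\label{lem:grading}
No sequence of mutations $\mu_k^x$, starting from $(Q,\nu)$, produces a vector with a zero entry.
\end{lemma}
\begin{proof}
Let $R$ be the Markov quiver with additional arrows $5\to1\to4$. Give it the potential $\lambda W_0$, with $\lambda$ transcendental. This potential is generic. Indeed, $[W_0]$ spans its deformation space, so the map $(g,t)\mapsto g(tW_0)$ is dominant on truncated potentials and is defined over $\Q$.

Let $T$ be the standard cluster-tilting object for $R$. Let $T'$ correspond to the support $\tau$-tilting pair $(J_0,P_4\oplus P_5)$. Its weights and their dual basis are
\[ \be_j-4\be_4\ \ (j\leq3),\quad-\be_4,\quad-\be_5;\qquad\qquad
\be_j\ \ (j\leq3),\quad-\be_4-4(\be_1+\be_2+\be_3),\quad-\be_5. \]
The dual basis consists of the classes of the simple objects in the heart of $T'$. Evaluating the Euler form on it gives the exchange matrix of $Q$. By Theorem~\ref{thm:chambers}, the quiver of $T'$ is $Q$, and all its mutations are $2$-acyclic. The form $-\theta(4)-\theta(5)$ takes the values $\nu$ on the weights of $T'$. So we must show that $\theta(4)+\theta(5)\ne0$ for each weight $\theta$ of an indecomposable summand in the mutation class of $T'$.

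Write $\bar\theta$ for the first three coordinates of $\theta$ and $s(\theta)$ for their sum. Reduction modulo $e_4$ and $e_5$ takes two-term silting complexes to two-term silting complexes over $J_0$, possibly with repeated summands. It takes adjacent complexes to equal or adjacent ones, because four independent weights project to a set of rank at least two.

Over $J_0$, mutation replaces a weight $\theta_k$ by some $2\theta_j-\theta_k$. Thus $s=1$ on all indecomposable summands in the class of $J_0$, and $s=-1$ in the class of $J_0[1]$. Since $T'$ reduces to $J_0$, we obtain
\begin{equation}\label{eq:first} s(\theta)\geq0,\quad\text{with equality only if }\bar\theta=0. \end{equation}

Repeat this argument with $\mu_4\mu_5T$ in place of $T$. The Markov subquiver is unchanged. Among the first three coordinates only $\theta(1)$ changes, by adding $[\theta(5)]_+-[-\theta(4)]_+$. The summand of weight $-\be_4$ now reduces to $P_1[1]$. The silting complexes containing $P_1[1]$ correspond to the support $\tau$-tilting modules of the Kronecker algebra $J_0/J_0e_1J_0$. They are connected by mutation, so they lie in the class of $J_0[1]$. Hence
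\begin{equation}\label{eq:second} s(\theta)+[\theta(5)]_+-[-\theta(4)]_+\leq0. \end{equation}

If $\theta(4)+\theta(5)=0$, then \eqref{eq:first} and \eqref{eq:second} give $\bar\theta=0$. As $\theta$ belongs to a lattice basis, $\theta=\pm(\be_4-\be_5)$. But $\Hom(P_5,P_4)=0$, so the weight $\be_4-\be_5$ is decomposable. Also $\dim\Hom(P_4,P_5)=4$ and $\End P_4=\End P_5=\kk$, so $\be_5-\be_4$ is not real. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:hidden}
In the category of this proof, the shift negates $\theta(4)+\theta(5)$, because $\be_4+\be_5$ is in the kernel of the exchange matrix of $R$. No shift of $T_1$ therefore occurs in the mutation class of $T'$. Thus a generic potential on $Q$ has a real class which is not extended-reachable.
\end{remark}

\subsection{Nondegeneracy and the defect}
\begin{proof}[Proof of Theorem~\ref{thm:example}]
Suppose that $W$ is degenerate. Choose a shortest mutation sequence leading to a reduced quiver with potential $(Q'',W'')$ with a $2$-cycle, say between $i$ and $j$. The quiver $Q''$ has no loops. Let $T''$ be the corresponding cluster-tilting object, so that $\End T''\simeq J(Q'',W'')$.

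We first check that \eqref{eq:str} sends $[W'']$ to $[W]$. Consider one mutation, at a vertex $k$. In the equivalence of \cite[Theorem 3.2 and its proof]{KY}, an arrow not incident to $k$ acts as itself, and a composite arrow $[ab]$ acts as $ab$. The cubic terms added in the premutation lie in its Jacobian ideal, and reduction preserves the class of the potential. So the classes of the two potentials are represented by the same endomorphism of the summands other than the $k$-th. Their supertraces agree, and the assertion follows by induction.

Since $W''$ has order at least three and $Q''$ has no loops, the coefficient of the chosen $2$-cycle defines a linear form $\ell$ on $HH_0(\End T'')$. We regard $\ell$ as a form on $HH_0(J)$ by \eqref{eq:str}. It is nonzero on $\Def(Q,W)$ and vanishes on $[W]$. Lemma~\ref{lem:algebra} then gives $\ell(\xi)\ne0$.

Take a vertex $k\ne i,j$, and let $\theta_k$ be the weight of $T''_k$. Multiplication by the central element $z$ on a presentation of $T''_k$ lifts to an endomorphism of $T''_k$. Its supertrace is $\pair\nu{\theta_k}\xi$. The form $\ell$ vanishes on all cycles through $k$, so $\pair\nu{\theta_k}=0$. But $(\pair\nu{\theta_l})_l$ is obtained from $\nu$ by the rules $\mu^x$ along the chosen sequence. This contradicts Lemma~\ref{lem:grading}, and $W$ is nondegenerate.

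The module $N$ is an indecomposable projective over $J/Je_5J$. It is therefore $\tau$-rigid over $J$, and so general in its principal component. We have $N(4)=\kk$, $N(1)=u\,e_1J_0e_1$ and $N(5)=0$. At vertex $5$, presentations are evaluated as maps $N(4)^4\to N(1)$. The Hessian gives $(u\alpha_1,u\alpha_2,u\alpha_3,0)$, of rank three. The presentation $(u\alpha_1,\ldots,u\alpha_4)$ has rank four. Thus $h_5(N)=1$. Since $N$ is indecomposable and ordinary, $m_{-\be_5}(\delta)=0$, and \eqref{eq:q} gives $\I_B(-\be_5,\delta)=-1$.
\end{proof}

\section{Further directions}\label{sec:further}
\subsection{Imaginary classes}
The argument of Corollary~\ref{cor:support} relies on a negative self-degree, which an imaginary class does not have.

\begin{problem}
Decide whether distinct imaginary indecomposable weights have distinct Hessian vectors.
\end{problem}

\subsection{Special potentials}
By Theorem~\ref{thm:example}, nondegeneracy does not suffice for the bounds of Theorem A.

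\begin{problem}
Characterize the Jacobi-finite potentials for which these bounds hold. In particular, decide whether it is enough that no cluster-tilting object has a loop or a $2$-cycle.
\end{problem}

\end{document}
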